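\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Branching Systems Determine the Dynamics of Simple Ultragraph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent AMS 2020 MSC: 46L05, 46L55, 37A55

\begin{abstract}
We show that a simple ultragraph C*-algebra, together with the set of unitary equivalence classes of representations that come from branching systems, determines the groupoid of the ultragraph. In fact an isomorphism between two such algebras preserves this set if and only if it is, up to an inner automorphism, induced by an isomorphism of groupoids. An isomorphism which preserves the permutative representations already forces the groupoids to be Kakutani equivalent. Nothing is assumed about diagonal subalgebras. As applications we characterize continuous orbit equivalence of irreducible Markov shifts, and the outer automorphism groups of the Higman-Thompson groups, in terms of representations. The proofs go through rigidity results for all second countable, Hausdorff, ample groupoids that are minimal, effective and amenable.
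\end{abstract}

\section{Introduction}

An ultragraph is a directed graph whose edges may end at sets of vertices. Tomforde \cite{Tom1} attached a C*-algebra to each ultragraph, and the resulting class contains the graph algebras and the Exel-Laca algebras. An ultragraph also carries a shift space and a groupoid built from the shift \cite{CGW,TG}. When the algebra is simple, the groupoid records exactly the continuous orbit equivalence class of the shift \cite{CRST}. The C*-algebra records less. For instance, R{\o}rdam \cite{Ror} proved that the Cuntz algebra $\mathcal{O}_2$ is isomorphic to its Cuntz splice $\mathcal{O}_{2-}$, while Matsumoto and Matui \cite{MM} showed that the two shifts are not continuously orbit equivalent.

Branching systems turn the dynamics into concrete representations. Their use goes back to Bratteli and Jorgensen \cite{BJ} for Cuntz algebras, see also \cite{DJ}, and to Gon\c{c}alves and Royer \cite{GR} for graph algebras. Gon\c{c}alves, Li and Royer \cite{GLR} developed the theory for ultragraphs. They built the representations, related them to the Perron-Frobenius operator, and showed that every permutative representation is of this kind. In all of this work information passes from the dynamics to the representations. We ask whether it can be passed back. One irreducible representation tells us nothing, since the automorphisms of a simple separable C*-algebra act transitively on its pure states \cite{KOS}.

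Our main result, Theorem~\ref{main}, is that the whole class of these representations recovers the groupoid. Let $\G$ and $\F$ be ultragraphs with simple C*-algebras. An isomorphism $C^*(\G)\to C^*(\F)$ matches the representations that are unitarily equivalent to ones induced by branching systems if and only if it is an inner automorphism composed with the map induced by an isomorphism of the two groupoids. In particular this class of representations determines the diagonal subalgebra up to inner conjugacy. The much smaller class of permutative representations still determines the groupoid up to Kakutani equivalence (Theorem~\ref{perm}). Thus no isomorphism $\mathcal{O}_2\cong\mathcal{O}_{2-}$ preserves either class. As far as we know, these statements are new even for Cuntz-Krieger algebras.

The known reconstruction theorems, due to Renault \cite{Ren} for effective groupoids and developed in \cite{MM,BCW,CRST,TG} for Markov shifts, graphs and ultragraphs, start from an isomorphism that preserves the diagonal. Inner conjugacy of diagonals is a delicate matter already in $\mathcal{O}_n$, see \cite{HHZS}. For $L^p$-operator algebras with $p\neq2$ the diagonal can be found from the norm \cite{CGT}, but this is impossible for C*-algebras. Our hypothesis only says that two sets of equivalence classes correspond, and the intertwining unitaries are not assumed to be related to one another in any way. The result closest in spirit is Kishimoto's theorem \cite{Kis} that an automorphism of a simple separable C*-algebra is inner if it fixes the class of every irreducible representation. Two ideas are adapted from elsewhere. Reading a map of spaces from large matrix coefficients is familiar from the rigidity of Roe algebras \cite{SW}, and conjugating corners first and patching afterwards follows Popa's treatment of Cartan subalgebras \cite[Appendix]{Popa}.

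Section~2 collects background. In Section~3 we study the positivity that branching systems impose on states, and we use the Baire category theorem to make our hypothesis uniform. Section~4 treats permutative representations and does not depend on the estimates of Section~3. In Section~5 we combine the two to prove the rigidity theorem for groupoids. Section~6 contains the theorem for ultragraphs, its applications, and examples showing that simplicity cannot be dropped and that permutative representations do not give the stronger conclusion.

\section{Preliminaries}

Measure spaces are $\sigma$-finite and inner products are linear in the first variable. We write $\simeq$ for unitary equivalence. A vector in an $L^2$ or $\ell^2$ space is \emph{positive} if it is a nonnegative function. Inner automorphisms are those of the form $\Ad u$, with $u$ a unitary multiplier.

\begin{definition}[\cite{Tom1}]
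An \emph{ultragraph} $\G$ consists of countable sets $G^0$ of vertices and $\G^1$ of edges, where each edge $e$ has a source $s(e)\in G^0$ and a nonempty range $r(e)\subset G^0$. Let $\G^0$ be the lattice of sets generated by $\emptyset$, the singletons and the ranges. The algebra $C^*(\G)$ is universal for projections $p_A$, $A\in\G^0$, and partial isometries $s_e$, $e\in\G^1$, with orthogonal ranges, subject to
\[
p_\emptyset=0,\quad p_Ap_B=p_{A\cap B},\quad p_{A\cup B}=p_A+p_B-p_{A\cap B},\quad s_e^*s_e=p_{r(e)},\quad s_es_e^*\le p_{s(e)},
\]
and $p_v=\sum_{s(e)=v}s_es_e^*$ when $0<|s^{-1}(v)|<\infty$.
\end{definition}

Let $f:D\to R$ be a bijection, modulo null sets, between measurable subsets of $(X,\mu)$, with $f$ and $f^{-1}$ measurable and nonsingular. Its \emph{Koopman operator} is the partial isometry of $L^2(X,\mu)$ given by
\[
K_f\phi=\chi_R\Big(\frac{d(\mu\circ f^{-1})}{d\mu}\Big)^{1/2}\phi\circ f^{-1}.
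\]

\begin{definition}[{\cite[Sections~3, 4 and 6]{GLR}}]\label{defbr}
A \emph{$\G$-branching system} on $(X,\mu)$ consists of measurable sets $D_A$, $R_e$ and maps $f_e:D_{r(e)}\to R_e$ as above, with the following properties modulo null sets. The map $A\mapsto D_A$ preserves $\emptyset$, finite unions and finite intersections; the sets $R_e$ are disjoint; $R_e\subset D_{s(e)}$; and $D_v=\bigcup_{s(e)=v}R_e$ when $0<|s^{-1}(v)|<\infty$. It induces the representation $p_A\mapsto\chi_{D_A}$, $s_e\mapsto K_{f_e}$.

We call a representation \emph{branching} if it is unitarily equivalent to one of this form. It is \emph{permutative} if there is an orthonormal basis on which all $p_A$ and $s_e$ act as partial permutations.
\end{definition}

An isomorphism $\alpha$ \emph{preserves} branching representations if, for every representation $\pi$ of its range, $\pi$ is branching if and only if $\pi\circ\alpha$ is. We use the same language for permutative representations.

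We next recall standard facts about groupoids, for which we refer to \cite{Ren,BCFS}. Call an \'etale groupoid $\Gamma$ \emph{admissible} if it is second countable, Hausdorff, ample, minimal, effective and amenable. Write $\Gamma^0$ for its unit space, and $\theta_B:s(B)\to r(B)$ for the homeomorphism given by an open bisection $B$. There are countably many compact open bisections, and their indicator functions $1_B$ span a dense subalgebra of $C^*(\Gamma)$, denoted $\mathbb{C}\Gamma$. Let $\mathbb{C}\Gamma_+$ be the cone of combinations of the $1_B$ with nonnegative coefficients. A point of $\Gamma^0$, or its orbit, is \emph{free} if its isotropy group is trivial. For admissible $\Gamma$ the following hold.

\begin{itemize}
\item[(G1)] $C^*(\Gamma)$ is simple and separable. Each $a\in C^*(\Gamma)$ is a $C_0$-function on $\Gamma$, with $\ell^2$-norm at most $\|a\|$ on each source or range fibre. Restriction to $\Gamma^0$ is a conditional expectation $E_\Gamma$. For compact open $U\subset\Gamma^0$ we have $1_UC^*(\Gamma)1_U=C^*(\Gamma|_U)$, and $\Gamma|_U$ is the groupoid of germs of the maps $\theta_B$ with $B\subset\Gamma|_U$.
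\item[(G2)] The nonfree points form the union of an increasing sequence of compact nowhere dense sets. If $x$ is free with orbit $O$, the regular representation $\lambda_x$ acts irreducibly on $\ell^2(O)$, and $a(\gamma)=\langle\lambda_x(a)\delta_{s(\gamma)},\delta_{r(\gamma)}\rangle$ when $s(\gamma)\in O$. Different orbits give inequivalent representations. We usually suppress $\lambda_x$ from the notation.
\item[(G3)] If $x$ is free, then $\|1_Ua1_U-a(x)1_U\|\to0$ as $U$ decreases through the compact open neighbourhoods of $x$. Hence an irreducible representation whose spectral measure on $\Gamma^0$ has an atom at $x$ is equivalent to $\lambda_x$. In any representation, the spectral projection of an orbit lies in the commutant.
\item[(G4)] If $x$ is free and $c\in\mathbb{C}\Gamma$, then for small $U\ni x$ we have $c1_U=\sum_ic_i1_{B_i}$, where $s(B_i)=U$ and the sets $r(B_i)$ are disjoint. In particular, each finitely supported positive unit vector in $\ell^2(O)$ equals $f\delta_x$ for some $f\in\mathbb{C}\Gamma_+$ with $f^*f=1_U$.
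\end{itemize}

An isomorphism $\kappa$ of topological groupoids induces the isomorphism $\kappa_*:1_B\mapsto1_{\kappa(B)}$ of C*-algebras. Two admissible groupoids are \emph{Kakutani equivalent} if their restrictions to some nonempty compact open sets of units are isomorphic.

Every ultragraph $\G$ has a groupoid $\Gamma_\G$, the Deaconu-Renault groupoid of its shift, and $C^*(\G)=C^*(\Gamma_\G)$, see \cite[Sections~3 and 5]{CGW}. For paths $\sigma,\tau$, the elements $s_\sigma p_As_\tau^*$ are indicator functions of compact open bisections, and these bisections cover $\Gamma_\G$. The supports of the projections $s_\sigma p_As_\sigma^*$ generate the ring of compact open sets of units. The nonfree points are the eventually periodic infinite paths, so there are countably many, and their isotropy groups are cyclic. The groupoid $\Gamma_\G$ is second countable, Hausdorff, ample and amenable. By \cite[Theorem~5.1]{BCFS}, it is admissible exactly when $C^*(\G)$ is simple.

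We close the section with two elementary observations.

\begin{lemma}\label{elem}
Let $R$ be a bounded operator defined on $\ell^2(O)$.
\begin{enumerate}
\item $\|R\|\le2\sup\|R\eta\|$, where $\eta$ runs over the finitely supported positive unit vectors.
\item Suppose that $R$ maps into $\ell^2(O)$, that $\eta$ is finitely supported, and that $I$ is a uniformly random subset of its support. Then
\[
\langle R\eta,\eta\rangle=\sum_x|\eta(x)|^2\langle R\delta_x,\delta_x\rangle+4\,\mathbb{E}\langle R\chi_I\eta,\chi_{O\setminus I}\eta\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The squared norms of the four vectors $(\re\zeta)^\pm,(\im\zeta)^\pm$ add up to $\|\zeta\|^2$, so their norms add up to at most $2\|\zeta\|$. This gives (1). For (2), the event $x\in I$, $x'\notin I$ has probability $1/4$ if $x\ne x'$, and $0$ otherwise.
\end{proof}

\section{Branching Representations and Positivity}

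In this section we extend branching representations to groupoids and find inequalities satisfied by their positive vectors. From now on $\Gamma$ and $\Lambda$ are admissible groupoids.

\begin{definition}\label{defgr}
A representation of $C^*(\Gamma)$ is \emph{branching}, or \emph{$\Gamma$-branching}, if it is unitarily equivalent to a representation on some $L^2(X,\mu)$ in which every $1_B$ acts as a Koopman operator. For a quasi-invariant probability measure $\mu$ on $\Gamma^0$, let $\pi_\mu$ be the branching representation $1_B\mapsto K_{\theta_B}$ on $L^2(\Gamma^0,\mu)$.
\end{definition}

\begin{lemma}\label{agree}
Definitions~\ref{defbr} and \ref{defgr} give the same branching representations of $C^*(\G)=C^*(\Gamma_\G)$.
\end{lemma}

\begin{proof}
Koopman operators are closed under products, adjoints, and finite sums with orthogonal initial and orthogonal final projections. Those that are projections are exactly the multiplications by indicator functions. So in a representation induced by a $\G$-branching system, $1_P$ acts as a Koopman operator for each compact open set $P$ of units. The same then holds for each $1_B$, which is an orthogonal sum of elements $s_\sigma p_As_\tau^*1_P$. Conversely, if the $p_A$ and $s_e$ act as Koopman operators, the relations of $C^*(\G)$ say that the underlying sets and maps form a branching system.
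\end{proof}

For self-adjoint $a\in C^*(\Gamma)$ define
\[
q_\Gamma(a)=\sup\{(f^*af)(x):f\in\mathbb{C}\Gamma_+,\ x\in\Gamma^0,\ (f^*f)(x)\le1\}.
\]
Since orbits are dense and $f^*f$ is locally constant, for any one free orbit $O$ we have
\[
q_\Gamma(a)=\sup\{\langle a\eta,\eta\rangle:\eta\in\ell^2(O)\text{ is positive and }\|\eta\|\le1\}.
\]
Thus $q_\Gamma$ is nonnegative and $1$-Lipschitz, and $q_\Gamma(1_Pa1_P)\le q_\Gamma(a)$ for compact open $P\subset\Gamma^0$.

\begin{lemma}\label{amen}
Let $\pi$ be a representation of $C^*(\Gamma)$ on $L^2(X,\mu)$ in which every $1_B$ acts as a Koopman operator, and let $\xi$ be a positive unit vector. Then $\langle\pi(a)\xi,\xi\rangle\le q_\Gamma(a)$ for all self-adjoint $a$.
\end{lemma}

\begin{proof}
We may assume that $a\in\mathbb{C}\Gamma$. Amenability gives $g_n\in C_c(\Gamma)$ such that $g_ng_n^*\le1$ on $\Gamma^0$ and $g_ng_n^*\to1$ uniformly on compact subsets of $\Gamma$, see \cite[Lemma~5.6.14]{BO}. Taking absolute values and approximating from below, we may assume that $g_n\in\mathbb{C}\Gamma_+$. The pointwise products $a\cdot(g_ng_n^*)$ converge to $a$ uniformly and have a common compact support, so they converge in norm.

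Fix $g=g_n=\sum_ic_i1_{B_i}$ with $c_i\ge0$. Put $\xi_i=c_i\pi(1_{B_i})^*\xi\ge0$ and $d_{ij}=E_\Gamma(1_{B_i}^*a1_{B_j})$. Since $1_{B_i}d_{ij}1_{B_j}^*$ is the restriction of $a$ to $B_iB_j^{-1}$,
\begin{equation}\label{mult}
\langle\pi(a\cdot(gg^*))\xi,\xi\rangle=\sum_{i,j}\langle\pi(d_{ij})\xi_j,\xi_i\rangle.
\end{equation}
Partition $\bigcup_is(B_i)$ into compact open sets $Y_k$ on which all $d_{ij}$ and all $E_\Gamma(1_{B_i}^*1_{B_j})$ are constant. Pick $y_k\in Y_k$ and write $\pi(1_{Y_k})=\chi_{X_k}$. For $t\in X_k$, the element $f_t=\sum_i\xi_i(t)1_{B_i}$ lies in $\mathbb{C}\Gamma_+$. So the right side of (\ref{mult}) equals
\[
\sum_k\int_{X_k}(f_t^*af_t)(y_k)\,d\mu(t)\le q_\Gamma(a)\sum_k\int_{X_k}(f_t^*f_t)(y_k)\,d\mu(t).
\]
By the same computation with $a$ replaced by the unit multiplier, the last sum is $\langle\pi(E_\Gamma(gg^*))\xi,\xi\rangle\le1$. Now let $n\to\infty$.
\end{proof}

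On a free orbit there is an approximate converse.

\begin{lemma}\label{sign}
Let $O$ be a free orbit, $t\ge0$, and $\zeta\in\ell^2(O)$. Suppose that $\langle a\zeta,\zeta\rangle\le q_\Gamma(a)+t\|a\|$ for all self-adjoint $a$. Then $\|\zeta-z|\zeta|\|\le4\sqrt t$ for some $z\in\T$.
\end{lemma}

\begin{proof}
Fix $x\in O$ and finitely supported positive unit vectors $\eta_i=f_i\delta_x$, $i=1,2$, written as in (G4). The contractions $g=f_21_Uf_1^*\in\mathbb{C}\Gamma_+$ converge strongly to $\langle\,\cdot\,,\eta_1\rangle\eta_2$ as $U$ shrinks to $x$. For $z\in\{-1,i,-i\}$ we have $q_\Gamma(\frac12(zg+\bar zg^*))=0$. Hence
\begin{equation}\label{rankone}
\re\big(z\langle\zeta,\eta_1\rangle\langle\eta_2,\zeta\rangle\big)\le t,
\end{equation}
and by continuity this holds for all positive unit vectors $\eta_1,\eta_2$.

Assume that $\zeta\ne0$. Normalizing the largest of $(\re\zeta)^\pm,(\im\zeta)^\pm$ gives $\eta_2$ with $|\langle\eta_2,\zeta\rangle|\ge\|\zeta\|/2$. Multiply $\zeta$ by a scalar in $\T$ so that this inner product is positive. Now apply (\ref{rankone}) with $\eta_1$ proportional to $(\re\zeta)^-$, $(\im\zeta)^+$ and $(\im\zeta)^-$ in turn. We find that each of these vectors has norm at most $2t/\|\zeta\|$. So $d=\|\zeta-(\re\zeta)^+\|$ satisfies both $d\le4t/\|\zeta\|$ and $d\le\|\zeta\|$, whence $d\le2\sqrt t$. Finally $\||\zeta|-(\re\zeta)^+\|\le d$, so $\|\zeta-|\zeta|\|\le2d$.
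\end{proof}

We will use this together with the following immediate estimate. If $\zeta,\zeta'$ lie in the unit ball and are within $\rho$ of $z|\zeta|$ and $z'|\zeta'|$ respectively, then
\begin{equation}\label{inner}
\big|\langle\zeta,\zeta'\rangle-z\overline{z'}\langle|\zeta|,|\zeta'|\rangle\big|\le2\rho.
\end{equation}

When an isomorphism $C^*(\Gamma)\to C^*(\Lambda)$ is given, we use it to identify the two algebras and write $\A=C^*(\Gamma)=C^*(\Lambda)$. The next result replaces a family of unrelated intertwiners by one element of $\A$.

\begin{proposition}\label{baire}
Let $\A=C^*(\Gamma)=C^*(\Lambda)$, and suppose that every irreducible representation $\pi_\mu$ of $\Gamma$ is $\Lambda$-branching. Let $\eps>0$ and let $V\subset\Lambda^0$ be nonempty, compact and open. Then there are a nonempty compact open set $U\subset\Gamma^0$ and $v\in1_V\A$ such that $v^*v=1_U$ and
\[
q_\Gamma(v^*av)\le q_\Lambda(a)+\eps\|a\|\qquad\text{for all self-adjoint }a\in\A.
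\]
\end{proposition}

\begin{proof}
We may assume that $\eps<1$. Put $t=\eps/9$. Fix a free point $x\in\Gamma^0$ with orbit $O$. Let $Z$ be the weak* closure of the set of vector states $\omega_\eta$, for positive unit vectors $\eta\in\ell^2(O)$. It is compact and metrizable. Let $Z_0$ consist of the pure states in $Z$ whose GNS vector is cyclic for $C_0(\Gamma^0)$. Purity is a $G_\delta$ condition. So is cyclicity, because it says that $\inf_{d\in C_0(\Gamma^0)}\omega((a-d)^*(a-d))=0$ for all $a$ in a countable dense set. Also $\omega_\eta\in Z_0$ when $\eta$ is strictly positive. So $Z_0$ is a dense $G_\delta$ in $Z$.

Let $\omega\in Z_0$. Its GNS representation $\pi$ acts on $L^2(\Gamma^0,\mu)$ with cyclic vector $1$, where $\mu$ represents $\omega$ on $C_0(\Gamma^0)$. The function $m_B=\pi(1_B)1$ is nonnegative, since $\omega(d1_B)\ge0$ for nonnegative $d\in C_0(\Gamma^0)$. Moreover $\pi(1_B)d=m_B\cdot(d\circ\theta_B^{-1})$, and $\pi(1_B)$ is isometric on $L^2(s(B),\mu)$. Therefore $\mu\circ\theta_B^{-1}=m_B^2\mu$ on $r(B)$. So $\mu$ is quasi-invariant and $\pi=\pi_\mu$.

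By hypothesis $\pi$ is $\Lambda$-branching. In a model as in Definition~\ref{defgr}, the nonzero projection $\pi(1_V)$ is multiplication by an indicator function. So Lemma~\ref{amen} gives a unit vector $\zeta=\pi(1_V)\zeta$ with $\langle\pi(a)\zeta,\zeta\rangle\le q_\Lambda(a)$ for all self-adjoint $a$. Fix a countable dense subset of the unit ball of $1_V\A$. By Kaplansky's density theorem, it contains $b$ with $\|\pi(b)1-\zeta\|<t/2$. Then $\omega$ belongs to the closed set
\[
F_b=\{\psi\in Z:\psi(b^*b)\ge1-t,\ \ \psi(b^*ab)\le q_\Lambda(a)+t\|a\|\text{ for all }a=a^*\}.
\]

These countably many sets cover $Z_0$, so some $F_b$ has nonempty interior in $Z$. The interior contains $\omega_{f\delta_x}$ for some $f\in\mathbb{C}\Gamma_+$ with $f^*f=1_U$ and $x\in U$. Shrink $U$ around $x$, replacing $f$ by $f1_U$. By (G3), applied to finitely many elements $f^*af$, we can arrange that $\omega_{f\eta}\in F_b$ for every positive unit vector $\eta\in\ell^2(O\cap U)$.

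The contraction $v_0=bf$ then satisfies $q_\Gamma(v_0^*av_0)\le q_\Lambda(a)+t\|a\|$. Lemma~\ref{elem}(1), applied to $(1_U-v_0^*v_0)^{1/2}$, gives $\|1_U-v_0^*v_0\|\le4t$. Put $v=v_0(v_0^*v_0)^{-1/2}$, with the inverse taken in $1_U\A1_U$. Then $\|v-v_0\|\le4t$, and the stated inequality follows.
\end{proof}

\section{Permutative Representations and Kakutani Equivalence}

Here we recover a restriction of the groupoid from the representations $\lambda_x$ alone. Let $\A=C^*(\Gamma)=C^*(\Lambda)$. Write $S_\Gamma$ for the set of free $x\in\Gamma^0$ such that $\lambda_x\simeq\lambda_y$ for some free $y\in\Lambda^0$, and define $S_\Lambda$ symmetrically. We denote the basis vectors over $\Gamma$-orbits by $\delta_x$, and those over $\Lambda$-orbits by $e_y$.

For $x\in\Gamma^0$ and a contraction $b\in\A$, let $\mu_{x,b}$ be the measure on $\Lambda^0$, of mass at most one, determined by
\[
\mu_{x,b}(P)=E_\Gamma(b^*1_Pb)(x)\qquad\text{for compact open }P\subset\Lambda^0.
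\]
The right side is continuous in $x$. For free $x$, this is the spectral measure on $\Lambda^0$ of the vector $\lambda_x(b)\delta_x$.

\begin{lemma}\label{cont}
Suppose that $S_\Gamma$ is nonmeagre. Let $0<\eps<1/2$, and let $U_0\subset\Gamma^0$ and $V_0\subset\Lambda^0$ be nonempty, compact and open. Then there are a nonempty compact open set $U\subset U_0$, a contraction $b\in\A$ and a continuous map $h:U\to V_0$ such that $\mu_{x,b}(\{h(x)\})\ge1-\eps$ for all $x\in U$.
\end{lemma}

\begin{proof}
For a contraction $b$, the set of $(x,y)\in U_0\times V_0$ with $\mu_{x,b}(\{y\})\ge1-\eps$ is compact, and $y$ is determined by $x$. So it is the graph of a continuous map on a compact set $F_b\subset U_0$. If $x\in S_\Gamma\cap U_0$, then $\lambda_x\simeq\lambda_y$ for some free $y\in V_0$, because orbits are dense. By Kaplansky's density theorem, $x\in F_b$ for some $b$ in a fixed countable dense subset of the unit ball. The set $S_\Gamma$ is invariant, so by minimality it is nonmeagre in every nonempty open set. Hence some $F_b$ has nonempty interior.
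\end{proof}

\begin{proposition}\label{orbit}
Suppose that $S_\Gamma$ and $S_\Lambda$ are nonmeagre. Let $0<\eps\le1/100$ and let $U_0\subset\Gamma^0$ be nonempty, compact and open. Then there exist
\begin{enumerate}
\item nonempty compact open sets $U\subset U_0$ and $V\subset\Lambda^0$, and an isomorphism $\kappa:\Gamma|_U\to\Lambda|_V$, with restriction $h:U\to V$ to the units;
\item free orbits $O\subset\Gamma^0$ and $O'\subset\Lambda^0$ with $h(O\cap U)=O'\cap V$, and an identification $\ell^2(O)=\ell^2(O')$ of representations of $\A$; and
\item a contraction $b\in\A$ and scalars $z_x\in\T$ such that, for all $x\in O\cap U$,
\begin{equation}\label{close}
\|b\delta_x-z_xe_{h(x)}\|\le\sqrt{2\eps},\qquad\|b^*e_{h(x)}-\overline{z_x}\delta_x\|\le\sqrt{2\eps}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{cont}, with the groupoids interchanged, gives a compact open set $V_0\subset\Lambda^0$, a contraction $c$ and a continuous map $k:V_0\to\Gamma^0$. Apply the lemma again, to $U_0$ and this $V_0$, to obtain $U$, $b$ and $h:U\to V_0$.

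Let $x\in S_\Gamma\cap U$, say $\lambda_x\simeq\lambda_y$. Then $\mu_{x,b}$ is carried by the orbit of $y$. So $h(x)$ lies in that orbit, and $\lambda_{h(x)}\simeq\lambda_x$. For the same reason $k(h(x))$ lies in the orbit of $x$. Thus the countably many closed sets $\{x\in U\cap s(B):k(h(x))=\theta_B(x)\}$ cover a nonmeagre set. After shrinking $U$, we have $k\circ h=\theta_B$ on $U$ for one compact open bisection $B$. In particular $h$ is injective.

Next we show that $h(U)$ is open. Fix $x_0\in S_\Gamma\cap U$, let $O$ and $O'$ be the orbits of $x_0$ and $h(x_0)$, and identify their representations. For $x\in O\cap U$ and $y\in O'\cap V_0$ we have $h(x)\in O'$, $k(y)\in O$, and
\[
|\langle b\delta_x,e_{h(x)}\rangle|^2\ge1-\eps,\qquad|\langle ce_y,\delta_{k(y)}\rangle|^2\ge1-\eps.
\]
The first inequality gives (\ref{close}). The second, with Bessel's inequality, shows that $k$ is injective on $O'\cap V_0$. The compact open set $V=k^{-1}(\theta_B(U))$ contains $h(U)$. If $y\in O'\cap V$, then $k(y)=\theta_B(x)=k(h(x))$ for some $x\in O\cap U$, so $y=h(x)$. Hence $h(O\cap U)=O'\cap V$. By density and compactness, $h$ is a homeomorphism of $U$ onto $V$.

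Finally we extend $h$ to the groupoids. Let $C\subset\Gamma|_U$ be a compact open bisection, and regard the contraction $a=b1_Cb^*$ as a function on $\Lambda$. By (G1), the open set $L=\{|a|>1/\sqrt2\}$ is a bisection, and it contains the compact set $K=\{|a|\ge0.71\}$. For $x\in O\cap s(C)$, (\ref{close}) gives
\[
|\langle ae_{h(x)},e_{h(\theta_C(x))}\rangle|\ge1-2\sqrt{2\eps}>0.71.
\]
So $K$ contains an arrow from $h(x)$ to $h(\theta_C(x))$. By density and compactness this holds for all $x\in s(C)$. Thus $h\theta_Ch^{-1}$ is a restriction of $\theta_L$. For a compact open bisection $C'\subset\Lambda|_V$, the same argument with $b^*1_{C'}b$ shows that $h^{-1}\theta_{C'}h$ is given by an open bisection of $\Gamma$. Since both restrictions are groupoids of germs, conjugation by $h$ defines the isomorphism $\kappa$.
\end{proof}

\begin{theorem}\label{perm}
Let $\G$ and $\F$ be ultragraphs with simple C*-algebras. If some isomorphism $C^*(\G)\to C^*(\F)$ preserves permutative representations, then $\Gamma_\G$ and $\Gamma_\F$ are Kakutani equivalent.
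\end{theorem}

\begin{proof}
Put $\Gamma=\Gamma_\G$ and $\Lambda=\Gamma_\F$. By Proposition~\ref{orbit} and symmetry, it is enough to show that $S_\Gamma$ is nonmeagre. If $\Gamma^0$ has an isolated point, then $\A$ is the algebra of compact operators on a Hilbert space. All its irreducible representations are equivalent, and the claim is clear. So assume that there is no isolated point.

Consider an irreducible permutative representation of $C^*(\F)$ and a basis vector $\xi$. Every $1_B$ acts as a partial permutation, so $C_0(\Lambda^0)$ acts on $\xi$ by evaluation at some point $y$. The vector $1_B\xi$ is zero if $y\notin s(B)$. Otherwise it is a basis vector which depends only on the arrow of $B$ with source $y$. The arrows that fix $\xi$ form a subgroup of the isotropy group at $y$, and this subgroup determines the state $\omega_\xi$. If $y$ is free, the representation is equivalent to $\lambda_y$. There are countably many nonfree points, each with cyclic isotropy, so only countably many other equivalence classes occur.

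For each free $x\in\Gamma^0$, the representation $\lambda_x$ is permutative for $\G$, and hence for $\F$. So $S_\Gamma$ contains all but countably many free orbits, and it is comeagre.
\end{proof}

\section{Rigidity of Branching Representations of Groupoid C*-algebras}

The estimates (\ref{close}) concern one basis vector at a time. In this section positivity turns them into an estimate in operator norm. The theorem applies, for example, to minimal topologically free actions of countable amenable groups on the Cantor set.

\begin{theorem}\label{groupoid}
Let $\Gamma$ and $\Lambda$ be admissible groupoids and let $\alpha:C^*(\Gamma)\to C^*(\Lambda)$ be an isomorphism. The following are equivalent.
\begin{enumerate}
\item $\alpha$ preserves branching representations.
\item $\pi_\mu\circ\alpha^{-1}$ is branching for every irreducible $\pi_\mu$ of $\Gamma$, and $\pi_\nu\circ\alpha$ is branching for every irreducible $\pi_\nu$ of $\Lambda$.
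\item There are nonempty compact open sets $U\subset\Gamma^0$ and $V\subset\Lambda^0$, an isomorphism $\kappa:\Gamma|_U\to\Lambda|_V$, and $W\in C^*(\Lambda)$ such that $W^*W=\alpha(1_U)$, $WW^*=1_V$, and $W\alpha(a)W^*=\kappa_*(a)$ for all $a\in C^*(\Gamma|_U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We identify the algebras through $\alpha$. Clearly (1) implies (2).

Assume (3), and let $\pi$ be a representation on $L^2(X,\mu)$ in which the compact open bisections of $\Lambda$ act as Koopman operators. By minimality there are compact open bisections $C_1,C_2,\ldots\subset\Gamma$, with sources in $U$, whose ranges partition $\Gamma^0$. Write $\pi(1_{\kappa(s(C_i))})=\chi_{X_i}$. The null space of $\pi$ has the form $L^2(X_0)$. The map
\[
\xi\mapsto\big(\chi_{X_0}\xi,\ \pi(W1_{C_1}^*)\xi,\ \pi(W1_{C_2}^*)\xi,\ldots\big)
\]
is a unitary onto $L^2(X_0\sqcup X_1\sqcup\cdots)$. For a compact open bisection $B\subset\Gamma$, it carries $\pi(1_B)$ to the matrix with entries $\pi(1_{\kappa(C_i^{-1}BC_j)})$, $i,j\ge1$. These are Koopman operators, with disjoint domains in each column and disjoint ranges in each row. So the matrix is a Koopman operator, and $\pi$ is $\Gamma$-branching. By symmetry (1) holds.

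Now assume (2). Put $\rho=10^{-4}$ and $\eps=\rho^2/32$, so that $4\sqrt{2\eps}=\rho$. Apply Proposition~\ref{baire} twice, first with the groupoids interchanged. We obtain nonempty compact open sets $V_0\subset\Lambda^0$ and $U_0\subset\Gamma^0$, and $w,v\in\A$, such that $w^*w=1_{V_0}$, $v=1_{V_0}v$, $v^*v=1_{U_0}$, and
\begin{equation}\label{vw}
q_\Lambda(w^*aw)\le q_\Gamma(a)+\eps\|a\|,\qquad q_\Gamma(v^*av)\le q_\Lambda(a)+\eps\|a\|
\end{equation}
for all self-adjoint $a$.

\medskip\noindent\emph{Step 1. The operators $v^*1_Pv$ are almost diagonal.}
For compact open $P\subset V_0$ put $T_P=w1_Pv$, and put $T=T_{V_0}$. Then $T_P^*T_{P'}=v^*1_{P\cap P'}v$. By (\ref{vw}),
\[
q_\Gamma(T_P^*aT_P)\le q_\Lambda(1_Pw^*aw1_P)+\eps\|a\|\le q_\Gamma(a)+2\eps\|a\|.
\]
Let $O$ be any free $\Gamma$-orbit, and let $\eta$ be a positive vector in the unit ball of $\ell^2(O)$. By Lemma~\ref{sign}, $T_P\eta$ is within $\rho$ of $\T|T_P\eta|$. The vectors $\zeta=T_P\eta$ and $\zeta'=T_{V_0\setminus P}\eta$ are orthogonal, so (\ref{inner}) gives $\langle|\zeta|,|\zeta'|\rangle\le2\rho$. Put $m=\min(|\zeta|,|\zeta'|)$. Since $m^2\le|\zeta||\zeta'|$ and $\zeta+\zeta'=T\eta$, we get
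\begin{equation}\label{dom}
|T_P\eta|\le|T\eta|+m,\qquad\|m\|\le\sqrt{2\rho}.
\end{equation}
Let $\eta'$ be another positive vector in the unit ball, with support disjoint from that of $\eta$. Then $T\eta\perp T\eta'$, so (\ref{dom}) and (\ref{inner}) give
\begin{equation}\label{offdiag}
|\langle v^*1_Pv\eta,\eta'\rangle|=|\langle T_P\eta,T\eta'\rangle|\le\langle|T\eta|,|T\eta'|\rangle+\sqrt{2\rho}\le2\rho+\sqrt{2\rho}<0.015.
\end{equation}

\noindent\emph{Step 2. For every free $x\in U_0$, the probability measure $\mu_{x,v}$ has an atom.}
Otherwise there are compact open sets $P_1,P_2,\ldots\subset V_0$ with $\mu_{x,v}(P_i\triangle P_j)\ge1/4$ for $i\ne j$. Indeed, we can approximate a sequence of independent Borel sets of measure $1/2$. The vectors $T_{P_i}\delta_x$ then have mutual distances at least $1/2$. But by (\ref{dom}) they all lie within $\sqrt{2\rho}<1/4$ of the set $\{\zeta:|\zeta|\le|T\delta_x|\}$, which is norm compact in $\ell^2$. This is impossible.

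\medskip\noindent\emph{Step 3. The sets $S_\Gamma$ and $S_\Lambda$ are nonmeagre.}
Since (2) is symmetric, it is enough to treat $S_\Gamma$. Suppose that it is meagre. Write the set of nonfree points of $\Lambda^0$ as an increasing union of compact sets $N_j$. If $x\in U_0\setminus S_\Gamma$ is free, then by (G3) the atom from Step~2 is a nonfree point, and its orbit carries $\mu_{x,v}$. So the closed sets $\{x\in U_0:\mu_{x,v}(N_j)\ge0.9\}$ cover a comeagre subset of $U_0$. For some $j$, this set contains a nonempty compact open set $U_1$.

Let $P\subset V_0\setminus N_j$ be compact and open, and let $O$ be a free $\Gamma$-orbit. For $x\in O\cap U_1$ we have $\langle v^*1_Pv\delta_x,\delta_x\rangle=\mu_{x,v}(P)\le0.1$. By (\ref{offdiag}) and Lemma~\ref{elem}(2), $\|1_Pv\eta\|^2\le0.16$ for finitely supported positive unit vectors $\eta\in\ell^2(O\cap U_1)$. Hence $\|1_Pv1_{U_1}\|\le0.8$ in $\A$, by Lemma~\ref{elem}(1) and simplicity. In the representation on a free $\Lambda$-orbit, $1_P\to1_{V_0}$ strongly as $P$ increases to $V_0\setminus N_j$. That representation is faithful, so $\|v1_{U_1}\|\le0.8$. This contradicts $v^*v=1_{U_0}$.

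\medskip
We can now apply Proposition~\ref{orbit} to $U_0$ and $\eps$, and we adopt its notation. Regard $\A$ as acting on $\mathcal{H}=\ell^2(O)=\ell^2(O')$. For the rest of the proof, the vectors $\eta,\eta'$ are positive for the basis $(\delta_x)$ and supported in $U_0$, while absolute values refer to the basis $(e_y)$.

\medskip\noindent\emph{Step 4. A scalar multiple of $v$ almost preserves positivity.}
By (\ref{vw}) and Lemma~\ref{sign} for $\Lambda$, each unit vector $\eta$ satisfies $\|v\eta-z(\eta)|v\eta|\|\le\rho$ for some $z(\eta)\in\T$. Let $\eta,\eta'$ be unit vectors with $t=\langle\eta,\eta'\rangle\ge1/\sqrt2$, and put $z=z(\eta)\overline{z(\eta')}$. By (\ref{inner}), $|t-zt'|\le2\rho$ for some $t'\ge0$. Then $|t-t'|\le2\rho$, so $t|1-z|\le4\rho$ and $|z(\eta)-z(\eta')|\le6\rho$. Any two positive unit vectors have inner product at least $1/\sqrt2$ with their normalized sum. So any two of the scalars $z(\eta)$ differ by at most $12\rho$. After multiplying $v$ by a scalar in $\T$, we have
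\begin{equation}\label{pos}
\|v\eta-|v\eta|\|\le13\rho\|\eta\|\qquad\text{for all }\eta.
\end{equation}

\noindent\emph{Step 5. The operator implementing $\kappa$ is close to $\A$.}
Choose $c\in\mathbb{C}\Lambda$ with $\|c-vb^*\|\le\rho$. By (\ref{close}),
\[
\big\||ce_{h(x)}|-|v\delta_x|\big\|\le2\rho\qquad\text{for }x\in O\cap U.
\]
Shrink $U$ around a point of $O$, and restrict $V=h(U)$ and $\kappa$ accordingly, so that $c1_V=\sum_ic_i1_{B_i}$ as in (G4). Define
\[
g=\Big(\sum_i|c_i|^2\Big)^{-1/2}\sum_i|c_i|1_{B_i}\in\mathbb{C}\Lambda_+.
\]
Then $g^*g=1_V$ and $ge_y=|ce_y|/\|ce_y\|$ for $y\in O'\cap V$. Since $\|ce_y\|$ is within $2\rho$ of $1$, (\ref{pos}) gives $\|ge_{h(x)}-v\delta_x\|\le17\rho$ for $x\in O\cap U$.

Define $W\in B(\mathcal{H})$ by $W\delta_x=e_{h(x)}$ for $x\in O\cap U$, and $W\delta_x=0$ otherwise. Then $W^*W=1_U$, $WW^*=1_V$, and $WaW^*=\kappa_*(a)$ for $a\in1_U\A1_U$. Put $a_1=g^*v1_U\in1_V\A1_U$. For $x\in O\cap U$, and for $\eta,\eta'$ in the unit ball and supported in $U$, we have
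\[
\re\langle W^*a_1\delta_x,\delta_x\rangle\ge1-17\rho,\qquad\re\langle W^*a_1\eta,\eta'\rangle=\re\langle v\eta,gW\eta'\rangle\ge-13\rho.
\]
The second inequality holds by (\ref{pos}), because $gW\eta'$ is positive for the basis $(e_y)$. Lemma~\ref{elem}(2) now gives $\re\langle a_1\eta,W\eta\rangle\ge1-69\rho$ for unit vectors $\eta$ finitely supported in $U$. So $\|(a_1-W)\eta\|^2\le138\rho$, and Lemma~\ref{elem}(1) yields
\[
\|a_1-W\|\le2\sqrt{138\rho}<1/4.
\]

\noindent\emph{Step 6. The operator $W$ belongs to $\A$.}
By Step~5, $a_1$ is invertible as an operator from $1_U\mathcal{H}$ to $1_V\mathcal{H}$. So its polar part $a_0$ lies in $\A$ and satisfies $a_0^*a_0=1_U$, $a_0a_0^*=1_V$ and $\|a_0-W\|<1/2$. The unitary $a_0^*W$ of $1_U\mathcal{H}$ therefore implements an automorphism of the simple unital algebra $1_U\A1_U$ at distance less than $1$ from the identity.

By the theorems of Kadison and Ringrose \cite{KR} and Sakai \cite{Sak}, an automorphism of a simple unital C*-algebra at distance less than $2$ from the identity is inner. Since $1_U\A1_U$ acts irreducibly on $1_U\mathcal{H}$, it follows that $a_0^*W\in\A$. Hence $W=a_0(a_0^*W)\in\A$, and (3) holds.
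\end{proof}

\section{Rigidity of Ultragraph C*-algebras via Branching Systems}

For ultragraphs the local conjugacy of Theorem~\ref{groupoid} can be made global. Let $\mathcal{V}(\A)$ be the Murray-von Neumann monoid of $\A$. Let $\mathcal{S}(\Gamma)$ be the type semigroup of $\Gamma$. Its elements are the compact open subsets of $\Gamma^0\times\N$ modulo equidecomposability by compact open bisections, and its addition is disjoint union. The next lemma combines the finite graph approximations of \cite[Section~5]{Tom1} with a theorem of Ara, Moreno and Pardo.

\begin{lemma}\label{type}
For every ultragraph $\G$, the map $[P]\mapsto[1_P]$ is an isomorphism of $\mathcal{S}(\Gamma_\G)$ onto $\mathcal{V}(C^*(\G))$.
\end{lemma}

\begin{proof}
Take finitely many edges $e$ and finitely many sets $A\in\G^0$, including the ranges of these edges. The projections $s_es_e^*$ and $p_A$ generate a finite-dimensional commutative algebra in which each $s_es_e^*$ is minimal. Let $E$ be the graph whose vertices are the minimal projections of this algebra, with one edge from $s_es_e^*$ to each vertex $q\le p_{r(e)}$. The elements $t_{e,q}=s_eq$ form a Cuntz-Krieger $E$-family. By the gauge-invariant uniqueness theorem \cite[Theorem~6.8]{Tom1}, $C^*(E)$ is identified with the subalgebra generated by the chosen $s_e$ and $p_A$. These subalgebras are directed and have dense union, so $\mathcal{V}(C^*(\G))=\varinjlim\mathcal{V}(C^*(E))$.

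By \cite[Theorems~3.5 and 7.1]{AMP}, $\mathcal{V}(C^*(E))$ is the commutative monoid generated by the vertices, subject only to the relations which equate each vertex that is not a sink with the sum of the ranges of the edges it emits. Each vertex is the indicator function of a compact open set, so our map is onto. Each $t_{e,q}$ is the indicator function of a bisection, so the relations hold in $\mathcal{S}(\Gamma_\G)$ and give homomorphisms $\mathcal{V}(C^*(E))\to\mathcal{S}(\Gamma_\G)$. For a compact open set $P$ of units and large $E$, the projection $1_P$ is an orthogonal sum of projections $t_\sigma t_\sigma^*$ with $\sigma$ a path in $E$. Hence these homomorphisms send $[1_P]$ to $[P]$ for large $E$, and injectivity follows.
\end{proof}

\begin{theorem}\label{main}
Let $\G$ and $\F$ be ultragraphs with simple C*-algebras, and let $\alpha:C^*(\G)\to C^*(\F)$ be an isomorphism. Then $\alpha$ preserves branching representations if and only if
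\[
\Ad u\circ\alpha=\kappa_*
\]
for a unitary multiplier $u$ of $C^*(\F)$ and an isomorphism $\kappa:\Gamma_\G\to\Gamma_\F$.
\end{theorem}

\begin{proof}
Inner automorphisms fix every unitary equivalence class, and $\kappa_*$ preserves branching representations by Lemma~\ref{agree}. This proves sufficiency.

For the converse, put $\Gamma=\Gamma_\G$ and $\Lambda=\Gamma_\F$, and identify the algebras. Theorem~\ref{groupoid} provides $W$ and $\kappa_0:\Gamma|_U\to\Lambda|_V$. Call a partial isometry \emph{elementary} if it is a finite sum $\sum_j1_{C_j'}W1_{C_j}^*$ in which $C_j\subset\Gamma$ and $C_j'\subset\Lambda$ are compact open bisections, $s(C_j)\subset U$, $s(C_j')=\kappa_0(s(C_j))$, and each of the families $(r(C_j))$ and $(r(C_j'))$ is disjoint.

Let $P\subset\Gamma^0$ and $P'\subset\Lambda^0$ be compact and open, with $1_P\precsim1_{P'}$. Write $P=\bigsqcup_ir(C_i)$ with $s(C_i)\subset U$. By Lemma~\ref{type}, $\sum_i[\kappa_0(s(C_i))]\le[P']$ in $\mathcal{S}(\Lambda)$. After subdividing the $C_i$, we obtain an elementary partial isometry with initial projection $1_P$ and final projection under $1_{P'}$. If $1_P\sim1_{P'}$, the final projection can be made equal to $1_{P'}$. When $\A$ is unital, this gives an elementary unitary $u$.

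Suppose that $\A$ is not unital, so neither unit space is compact. Take an elementary partial isometry from $1_P$ to $1_{P'}$ and a compact open set $Q\subset\Gamma^0\setminus P$. For a sufficiently large compact open set $P''\supsetneq P'$ we have $1_{P\cup Q}\precsim1_{P''}$. A simple ultragraph C*-algebra is either AF or purely infinite \cite[Section~4]{Tom2}. In the first case cancellation gives $1_Q\precsim1_{P''\setminus P'}$, and in the second case this holds because $1_{P''\setminus P'}\ne0$. So we can add terms to our partial isometry to make its initial projection $1_{P\cup Q}$. By symmetry we can enlarge its final projection in the same way. Alternating the two steps produces a sum $u=\sum_j1_{C_j'}W1_{C_j}^*$ in which the sets $r(C_j)$ partition $\Gamma^0$ and the sets $r(C_j')$ partition $\Lambda^0$. It converges strictly to a unitary multiplier.

In both cases, for $\gamma\in\Gamma$ with range in $r(C_i)$ and source in $r(C_j)$, define
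\[
\kappa(\gamma)=C_i'\,\kappa_0(C_i^{-1}\gamma C_j)\,(C_j')^{-1}.
\]
This is an isomorphism $\Gamma\to\Lambda$, and $u1_Bu^*=1_{\kappa(B)}$ for every compact open bisection $B$.
\end{proof}

A finite $\{0,1\}$-matrix $M$ without zero rows defines the ultragraph with one edge from each index $i$ to the set $\{j:M_{ij}=1\}$. Its C*-algebra is the Cuntz-Krieger algebra $\mathcal{O}_M$. We can now add two conditions on representations to the theorem of Matsumoto and Matui.

\begin{corollary}
Let $M$ and $N$ be irreducible $\{0,1\}$-matrices that are not permutation matrices. The following are equivalent.
\begin{enumerate}
\item Some isomorphism $\mathcal{O}_M\to\mathcal{O}_N$ preserves branching representations.
\item Some isomorphism $\mathcal{O}_M\to\mathcal{O}_N$ preserves permutative representations.
\item The one-sided Markov shifts of $M$ and $N$ are continuously orbit equivalent.
\item $\mathcal{O}_M\cong\mathcal{O}_N$ and $\det(1-M)=\det(1-N)$.
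\end{enumerate}
In particular, no isomorphism $\mathcal{O}_2\to\mathcal{O}_{2-}$ preserves either class.
\end{corollary}

\begin{proof}
By \cite[Theorem~3.6]{MM}, each of (3) and (4) is equivalent to isomorphism of the groupoids. This is equivalent to (1) by Theorem~\ref{main}, and it clearly implies (2). If (2) holds, the groupoids are Kakutani equivalent by Theorem~\ref{perm}, and hence stably isomorphic by \cite[Theorem~3.2]{CRS}. So the two-sided shifts are flow equivalent by \cite[Corollary~3.8]{MM}, and the determinants agree by \cite{PS}. This gives (4). For $\mathcal{O}_2$ and $\mathcal{O}_{2-}$ the determinants are $-1$ and $1$.
\end{proof}

For $\Gamma$ with compact unit space, the topological full group $[[\Gamma]]$ consists of the open bisections whose source and range are $\Gamma^0$. It acts on $\Gamma$ by conjugation.

\begin{corollary}
Let $C^*(\G)$ be simple and unital. Modulo inner automorphisms, the automorphisms of $C^*(\G)$ that preserve branching representations form a group isomorphic to $\operatorname{Aut}(\Gamma_\G)/[[\Gamma_\G]]$. For the Cuntz algebra $\mathcal{O}_n$, $2\le n<\infty$, this is the outer automorphism group of the Higman-Thompson group $V_n$.
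\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the map $\kappa\mapsto\kappa_*$ is onto this group, and its kernel contains $[[\Gamma_\G]]$. If $\kappa_*=\Ad u$, then $u$ normalizes the diagonal. So the open support of $u$ is a bisection $B\in[[\Gamma_\G]]$ with $\theta_B=\kappa$ on units \cite[Section~4]{Ren}. By effectiveness, $\kappa$ is conjugation by $B$. For $\mathcal{O}_n$ the topological full group is $V_n$, and each of its automorphisms is induced by a unique automorphism of the groupoid \cite[Sections~3 and 6]{Mat}.
\end{proof}

We end with two examples which mark the limits of Theorem~\ref{main}.

\begin{example}
Permutative representations cannot replace branching representations in Theorem~\ref{main}. Take the graph with vertices $v_n$ and two edges $e_n,f_n$ from $v_n$ to $v_{n+1}$, for $n\ge1$. Its C*-algebra is simple and all points of its unit space are free. So its nondegenerate permutative representations are the direct sums of representations $\lambda_x$. The automorphism given by $\beta(s_{e_n})=s_{e_n}$ and $\beta(s_{f_n})=-s_{f_n}$ fixes each state $a\mapsto a(x)$, so it preserves permutative representations.

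Let $B_n$ be the bisection that changes the $n$th edge of each path starting at $v_1$. Let $\mu$ give positive weight to each starting vertex and choose the edges by fair coin tosses. Then $\pi_\mu(1_{B_n})\to\pi_\mu(p_{v_1})$ strongly, while $\beta(1_{B_n})=-1_{B_n}$. In a branching representation the operators $1_{B_n}$ preserve positive vectors, so they cannot converge strongly to $-p_{v_1}\neq0$. Hence $\pi_\mu\circ\beta$ is not branching.
\end{example}

\begin{example}
Simplicity cannot be omitted from Theorem~\ref{main}. The graph with two vertices and infinitely many edges from the first to the second has C*-algebra $K(\ell^2(\N))+\mathbb{C}1$. All its representations on separable spaces are permutative, and every automorphism fixes the class of every representation. The automorphisms of its groupoid are the permutations of $\N$. The unitary $\operatorname{diag}((-1)^n)$ is not a compact perturbation of a scalar multiple of a permutation operator. So conjugation by it is not of the form given in Theorem~\ref{main}.
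\end{example}

\end{document}
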